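# A short proof of boundary regularity for non-scattering anisotropic media

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kow, Salo and Shahgholian proved that if an anisotropic medium with Lipschitz boundary does not scatter an incident wave, then the scattered field is Lipschitz and the boundary is $C^{1,\alpha}$ wherever the wave is non-degenerate. We give a short proof that quotes no result from free boundary theory. One blow-up shows that the scattered field is strictly monotone near the boundary. The hodograph transform is then bi-Lipschitz, and the De Giorgi–Nash theorem applies to difference quotients of the transformed function. Two extension hypotheses of the original theorem are not needed.

## 1. Introduction

Let $n\ge2$ and $\kappa>0$. Let $\Omega\subset\mathbb R^n$ be a bounded Lipschitz domain with inward unit normal $\nu$. Let $A$ be a real, symmetric, uniformly elliptic matrix function that is Lipschitz on $\overline\Omega$, and let $\rho\in L^\infty(\Omega)$ be real. Let $u^{\rm inc}$ be a possibly complex solution of $(\Delta+\kappa^2)u^{\rm inc}=0$ in $\mathbb R^n$.

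The medium $(\Omega,A,\rho)$ is *non-scattering* for $u^{\rm inc}$ if some $u^{\rm to}\in H^1(\Omega)$ satisfies

$$
\operatorname{div}(A\nabla u^{\rm to})+\kappa^2\rho u^{\rm to}=0\ \text{ in }\Omega,\qquad
u^{\rm to}=u^{\rm inc},\quad \nu\cdot A\nabla u^{\rm to}=\partial_\nu u^{\rm inc}\ \text{ on }\partial\Omega .
$$

As usual, this means that $u^{\rm sc}:=u^{\rm to}-u^{\rm inc}$ lies in $H^1_0(\Omega)$ and

$$
\int_\Omega (A\nabla u^{\rm to}-\nabla u^{\rm inc})\cdot\nabla\zeta=\kappa^2\int_\Omega(\rho u^{\rm to}-u^{\rm inc})\,\zeta
\qquad\text{for all }\zeta\in H^1(\mathbb R^n). \tag{1}
$$

We extend $u^{\rm sc}$ by zero outside $\Omega$.

**Theorem 1.** *Suppose that $(\Omega,A,\rho)$ is non-scattering for $u^{\rm inc}$. Then $u^{\rm sc}$ is Lipschitz on $\mathbb R^n$. Suppose also that $x_0\in\partial\Omega$ and that, for some constants $\omega\in\mathbb C$ and $c>0$,*

$$
\operatorname{Re}\big(\omega\,\nu\cdot(\mathrm{Id}-A)\nabla u^{\rm inc}\big)\ge c
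\qquad \mathcal H^{n-1}\text{-a.e. on }\partial\Omega\text{ near }x_0 .
$$

*Then $\partial\Omega$ is $C^{1,\alpha}$ near $x_0$ for some $\alpha\in(0,1)$.*

The choices $\omega=\pm1$ give the main theorem of Kow, Salo and Shahgholian [KSS1, Theorem 1.1]. That theorem also assumes that $A$ has a $C^1$ extension and $\rho$ a continuous extension near $x_0$.

### Previous work

Cakoni, Vogelius and Xiao [CVX], following Kinderlehrer–Nirenberg [KN] and Alessandrini–Isakov [AI], proved higher regularity for boundaries already known to be $C^{1,\alpha}$. They asked whether Lipschitz regularity suffices. This was answered in [KSS1], whose proof is, to my knowledge, the only one in the literature. It adapts the method of Athanasopoulos, Caffarelli and Salsa [ACS] and has six stages:

1. Hölder continuity from Green function estimates, then Lipschitz continuity by compactness.
2. Linear growth from the boundary, using mean value sets for divergence form operators.
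3. An Alt–Caffarelli–Friedman monotonicity formula, using the Friedland–Hayman inequality.
4. Positivity of the scattered field near the boundary.
5. Verification of the Bernoulli condition in the viscosity sense.
6. The theorem of De Silva, Ferrari and Salsa [DFS] that Lipschitz free boundaries of viscosity solutions are $C^{1,\alpha}$, which builds on [Caf, DS].

The sequel [KSS2] treats degenerate cases, for convex or piecewise $C^1$ planar domains and for edges. Domingo-Pasarin and Ros-Oton [DR] recently proved smoothness of Lipschitz free boundaries for nonnegative weak solutions of a related problem for the Laplacian with smooth data. Their proof relies on an improvement of flatness theorem.

### What is new

The contribution is the proof, which consists of three lemmas.

- Lemma 3 obtains the Lipschitz bound from one energy comparison. It replaces stage 1.
- Lemma 4 shows that the derivative of the scattered field in the graph direction has a positive lower bound. It uses one blow-up and the strong maximum principle, and needs no information on the sign of the field. It replaces stages 2–4.
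- Lemma 5 applies the hodograph transform directly to the weak formulation, at Lipschitz regularity. It replaces stages 5 and 6, including the theorem of [DFS].

The only regularity results quoted are three textbook facts about linear equations in the interior of a domain, stated in Section 2. The deepest is the De Giorgi–Nash theorem, which also underlies the Green function and mean value theory used in [KSS1].

The individual devices are classical. Freezing coefficients in an energy comparison is Campanato's method [Cam]. Blowing up along an extremal sequence is a standard way to bound gradients at a free boundary, in the tradition of Alt and Caffarelli [AC]. The partial hodograph transform comes from [KN], and Chen and Feldman [CF] used it to turn a transonic shock problem into a conormal problem. Equation (2) below has the form familiar from the dam problem.

## 2. Tools and reduction to a local statement

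Write $x=(x',x_n)$, $B_r=B_r(0)$ and $B_r^+=B_r\cap\{x_n>0\}$. For a ball $B$, put

$$\|F\|_B=\Big(\frac1{|B|}\int_B|F|^2\Big)^{1/2}.$$

A matrix function $M$ is *elliptic* if it is real, measurable and bounded, and $M\xi\cdot\xi\ge\lambda|\xi|^2$ for some $\lambda>0$. Symmetry is not required. We use the following facts.

**(S) Interior gradient estimate** [GT, Theorems 8.24 and 8.32, Corollary 8.36]. Let $M$ be elliptic and Lipschitz in $B_r$, where $r\le1$. If $u\in H^1(B_r)$ solves $\operatorname{div}(M\nabla u)=g\in L^\infty$, then $u\in C^1(B_r)$ and

$$
\sup_{B_{r/2}}|\nabla u|+r^{1/2}[\nabla u]_{C^{1/2}(B_{r/2})}\le C\big(\|\nabla u\|_{B_r}+r\|g\|_{L^\infty}\big).
$$

Here $C$ depends only on $n$ and on the ellipticity and Lipschitz bounds of $M$.

**(MP) Strong maximum principle** [GT, Theorem 8.19]. Let $M$ be a constant elliptic matrix. If a continuous function $u\in H^1_{\rm loc}$ satisfies $\operatorname{div}(M\nabla u)\ge0$ in a connected open set and attains its maximum there, then $u$ is constant.

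**(DG) De Giorgi–Nash estimate** [GT, Theorem 8.24]. Let $M$ be elliptic, and let $G$ and $b$ be bounded. If $v\in H^1(B_{2r})$ solves $\operatorname{div}(M\nabla v+G)+bv=0$, then

$$
\|v\|_{C^\alpha(\overline{B_r})}\le C\big(\|v\|_{L^2(B_{2r})}+\|G\|_{L^\infty}\big).
$$

Here $\alpha\in(0,1)$ and $C$ depend only on $n$, $r$, $\|b\|_{L^\infty}$ and the ellipticity bounds of $M$.

### The local problem

Let $\varphi:\mathbb R^{n-1}\to\mathbb R$ be Lipschitz with $\varphi(0)=0$. Put $D=\{x_n>\varphi(x')\}$ and $\Gamma=\partial D$, and let $\nu$ be the unit normal pointing into $D$.

Let $A$ be a symmetric elliptic matrix function and $V$ a real vector field, both Lipschitz on $\overline D\cap B_1$. Let $f\in L^\infty(D\cap B_1)$ be real. We consider a real function $w\in H^1(B_1)$ such that

$$
w=0\ \text{ a.e. in }B_1\setminus D,\qquad
\int_D(A\nabla w-V)\cdot\nabla\zeta=\int_D f\zeta\quad\text{for all }\zeta\in H^1_0(B_1). \tag{2}
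$$

By the divergence theorem, the identity in (2) is equivalent to

$$
-\int_D A\nabla w\cdot\nabla\zeta=\int_\Gamma (V\cdot\nu)\,\zeta\,d\mathcal H^{n-1}+\int_D(\operatorname{div}V-f)\,\zeta . \tag{3}
$$

In particular $\operatorname{div}(A\nabla w)$ is bounded in $D\cap B_1$, so $w$ is $C^1$ there by (S).

**Theorem 2.** *Let $w$ satisfy (2).*

*(a) The function $w$ is Lipschitz near $0$.*

*(b) If $V\cdot\nu\ge c>0$ a.e. on $\Gamma\cap B_1$, then $\varphi$ is $C^{1,\alpha}$ near $0$ for some $\alpha\in(0,1)$.*

In view of (3), this also contains [KSS1, Proposition 2.8], from which that paper deduces its result on non-radiating sources.

**Proof of Theorem 1 from Theorem 2.** Outside $\Omega$, set $u^{\rm to}=u^{\rm inc}$, $A=\mathrm{Id}$ and $\rho=1$. By (1) and the Helmholtz equation,

$$\operatorname{div}(A\nabla u^{\rm to})+\kappa^2\rho u^{\rm to}=0\quad\text{in }\mathbb R^n.$$

Applying (DG) to the real and imaginary parts shows that $u^{\rm to}$ is bounded on $\Omega$. For $\omega\in\mathbb C$, put

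$$
w=\operatorname{Re}(\omega u^{\rm sc}),\qquad
V=\operatorname{Re}\big(\omega(\mathrm{Id}-A)\nabla u^{\rm inc}\big),\qquad
f=\kappa^2\operatorname{Re}\big(\omega(\rho u^{\rm to}-u^{\rm inc})\big).
$$

Then $V$ is Lipschitz on $\overline\Omega$, $f$ is bounded, and

$$A\nabla w-V=\operatorname{Re}\big(\omega(A\nabla u^{\rm to}-\nabla u^{\rm inc})\big).$$

So (1) takes the form (2) near any point of $\partial\Omega$, after a rigid motion and a rescaling $w\mapsto w(s\,\cdot)/s$.

Take $\omega=1$ and $\omega=i$. Part (a) at boundary points and (S) at interior points show that $u^{\rm sc}$ is locally Lipschitz on $\mathbb R^n$. It has compact support, so it is Lipschitz. Part (b), with the $\omega$ in the hypothesis, gives the regularity of $\partial\Omega$ near $x_0$. ∎

It remains to prove Theorem 2. Below, constants $C$ may depend on $n,\varphi,A,V,f$ and $w$.

## 3. The Lipschitz bound

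**Lemma 3.** *The function $w$ is Lipschitz in a ball centred at $0$.*

**Proof.** Fix $z\in\Gamma\cap B_{1/2}$. For $0<r\le\frac12$ put $E(r)=\|\nabla w\|_{B_r(z)}$. The constants below do not depend on $z$ or $r$.

Let $U$ minimize $\int_{B_r(z)}A(z)\nabla U\cdot\nabla U$ over $w+H^1_0(B_r(z))$. Then $\operatorname{div}(A(z)\nabla U)=0$ and $\|\nabla U\|_{B_r(z)}\le CE(r)$. For $\zeta=w-U$, extended by zero, (2) gives

$$
\int A(z)\nabla\zeta\cdot\nabla\zeta=\int_D A(z)\nabla w\cdot\nabla\zeta
=\int_D\big((A(z)-A)\nabla w+V\big)\cdot\nabla\zeta+\int_D f\zeta .
$$

By the Cauchy–Schwarz and Poincaré inequalities, $\|\nabla\zeta\|_{B_r(z)}\le C(rE(r)+1)$.

Put $q=\nabla U(z)$ and let $0<\theta\le\frac12$. By (S), $|\nabla U-q|\le C\theta^{1/2}E(r)$ in $B_{\theta r}(z)$. Hence, with $C$ independent of $\theta$,

$$
\|\nabla w-q\|_{B_{\theta r}(z)}\le C\theta^{1/2}E(r)+C\theta^{-n/2}\big(rE(r)+1\big). \tag{4}
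$$

Since $\varphi$ is Lipschitz, a fixed fraction of $B_{\theta r}(z)$ lies below $\Gamma$, where $\nabla w=0$. Therefore

$$|q|\le C\|\nabla w-q\|_{B_{\theta r}(z)},$$

and the right side of (4), with a larger $C$, also bounds $E(\theta r)$. Choosing first $\theta$ and then $r_0\le\frac12$ small, we obtain

$$
E(\theta r)\le\tfrac12E(r)+C\qquad\text{for }0<r\le r_0 .
$$

Iteration bounds $E(\theta^jr_0)$ uniformly in $j$ and $z$. Hence $E(r)\le C$ for all $r\le r_0$.

Now let $x\in D\cap B_{r_0/2}$. Let $z$ be a nearest point of $\Gamma$, and put $d=|x-z|\le|x|$. Then $z\in B_{1/2}$ and $B_d(x)\subset D\cap B_{2d}(z)$, so (S) gives

$$|\nabla w(x)|\le C\big(E(2d)+1\big)\le C.$$

Since $\nabla w=0$ a.e. outside $D$, the weak gradient of $w$ is bounded in $B_{r_0/2}$. ∎

This proves Theorem 2(a). From now on we use the continuous representative of $w$, which vanishes on $\Gamma$. We also assume that $V\cdot\nu\ge c>0$ a.e. on $\Gamma\cap B_1$.

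## 4. Strict monotonicity

**Lemma 4.** *The number $m:=\displaystyle\liminf_{D\ni x\to0}\partial_nw(x)$ is positive.*

**Proof.** By Lemma 3, $m$ is finite. Choose $z_k\in D$ with $z_k\to0$ and $\partial_nw(z_k)\to m$. Put $d_k=\operatorname{dist}(z_k,\Gamma)$, which tends to $0$, and define

$$
w_k(x)=\frac{w(z_k+d_kx)}{d_k},\qquad D_k=\frac{D-z_k}{d_k}=\{x_n>\varphi_k(x')\}.
$$

Also put $A_k(x)=A(z_k+d_kx)$ and $V_k(x)=V(z_k+d_kx)$.

*Compactness.* The $\varphi_k$ are uniformly Lipschitz, and the $w_k$ are uniformly Lipschitz on balls that exhaust $\mathbb R^n$. Moreover $B_1\subset D_k$, and $\partial D_k$ contains a point of $\partial B_1$, at which $w_k$ vanishes. By Arzelà–Ascoli, along a subsequence, $\varphi_k\to\varphi_\infty$ and $w_k\to W$ locally uniformly, with Lipschitz limits.

The set $D_\infty=\{x_n>\varphi_\infty(x')\}$ is connected and contains $0$, and $W=0$ outside it. Each compact subset of $D_\infty$ lies in $D_k$ for large $k$, and $\operatorname{div}(A_k\nabla w_k)=O(d_k)$ there. Set $L=\operatorname{div}(A(0)\nabla\,\cdot\,)$. By (S),

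$$
w_k\to W\ \text{ in }C^1_{\rm loc}(D_\infty),\qquad LW=0\ \text{ in }D_\infty . \tag{5}
$$

*The limit is a nonzero subsolution.* Fix $0\le\zeta\in C_c^\infty(\mathbb R^n)$, and let $\nu_k$ be the inward normal of $D_k$. Rescaling (3) gives

$$
\begin{aligned}
-\int_{D_k}A_k\nabla w_k\cdot\nabla\zeta&=\int_{\partial D_k}(V_k\cdot\nu_k)\,\zeta\,d\mathcal H^{n-1}+O(d_k)\\
&\ge c\int_{\mathbb R^{n-1}}\zeta(x',\varphi_k(x'))\,dx'+O(d_k).
\end{aligned}
$$

The gradients $\nabla w_k$ are uniformly bounded and vanish a.e. outside $D_k$, and $A_k\to A(0)$ uniformly on $D_k\cap\operatorname{supp}\zeta$. So the left side equals $\int w_k\,L\zeta+o(1)$. In the limit,

$$
\int_{\mathbb R^n}W\,L\zeta\ \ge\ c\int_{\mathbb R^{n-1}}\zeta(x',\varphi_\infty(x'))\,dx' .
$$

Thus

$$
LW\ge0\ \text{ in }\mathbb R^n\qquad\text{and}\qquad W\not\equiv0. \tag{6}
$$

*The maximum principle.* For fixed $x\in D_\infty$, the points $z_k+d_kx$ eventually lie in $D$, and they tend to $0$. By (5) and the definition of $m$,

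$$
\partial_nW\ge m\ \text{ in }D_\infty,\qquad \partial_nW(0)=m .
$$

Since $L$ has constant coefficients, $W$ is smooth in $D_\infty$ and $L(\partial_nW)=0$ there. By (MP), $\partial_nW\equiv m$ in $D_\infty$. Integrating along vertical lines gives

$$
W(x)=m\,\big(x_n-\varphi_\infty(x')\big)_+\qquad\text{on }\mathbb R^n .
$$

If $m\le0$, the subsolution $W$ attains its maximum, $0$, at the points outside $D_\infty$. Then $W\equiv0$ by (MP), contradicting (6). ∎

## 5. The hodograph transform

**Lemma 5.** *The function $\varphi$ is $C^{1,\alpha}$ near $0$ for some $\alpha\in(0,1)$.*

**Proof.** *Step 1: a bi-Lipschitz change of variables.* By Lemmas 3 and 4, there are $\delta,\mu\in(0,1)$ such that $w$ is Lipschitz on

$$
Q=\{x:\ |x'|<\delta,\ |x_n-\varphi(x')|<\delta\}\subset B_1
$$

and $\partial_nw\ge\mu$ in $Q\cap D$. Define Lipschitz maps on $Q$ by

$$
\hat w(x)=w(x)+\min\{x_n-\varphi(x'),0\},\qquad Y(x)=(x',\hat w(x)).
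$$

Note that $\hat w=w$ in $Q\cap D$. On each maximal vertical segment of $Q$, the function $\hat w$ vanishes at the midpoint and increases at rate at least $\mu$. So $Y$ is injective, and its image contains $B_{3r}$, where $r=\mu\delta/4$. On $B_{3r}$ the inverse has the form

$$
X(y)=(y',\psi(y)),\qquad\text{with}\quad \psi(y',0)=\varphi(y').
$$

The point $X(y)$ lies in $D$ exactly when $y_n>0$.

The function $\psi$ is Lipschitz. Indeed, put $t(y)=\psi(y)-\varphi(y')$ and $F(x',t)=\hat w(x',\varphi(x')+t)$. Then $F$ is Lipschitz and $F(y',t(y))=y_n$, so

$$
\mu|t(y)-t(z)|\le|F(y',t(y))-F(y',t(z))|\le|y_n-z_n|+C|y'-z'| .
$$

In $B_{3r}^+$ we have $w(y',\psi(y))=y_n$, so $\psi$ is $C^1$ there by the implicit function theorem. Writing $p=\nabla\psi(y)$, we obtain

$$
\nabla w(X(y))=P(p):=\frac{(-p',1)}{p_n},\qquad \det DX(y)=p_n=\frac1{\partial_nw(X(y))}.
$$

Since $\psi$ and $w$ are Lipschitz, for some $\Lambda$ the gradient $\nabla\psi$ maps $B_{3r}^+$ into the compact convex set

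$$
K=\{p:\ |p|\le\Lambda,\ p_n\ge1/\Lambda\}.
$$

*Step 2: the transformed equation.* Let $\eta\in C_c^\infty(B_{3r})$; it need not vanish on $\{y_n=0\}$. Then $\zeta=\eta\circ Y$ is Lipschitz with compact support in $Q$, so it is admissible in (2). For $y_n>0$ the chain rule gives

$$
\nabla\zeta(X(y))=(\nabla'\eta,0)+\partial_n\eta\,P(p)=\frac{T(p)\nabla\eta}{p_n},
\qquad\text{where}\quad T(p)\xi:=(p_n\xi'-\xi_np',\ \xi_n).
$$

Substituting $x=X(y)$ and $dx=p_n\,dy$ in (2), we get

$$
\int_{B_{3r}^+}a(X,\nabla\psi)\cdot\nabla\eta\,dy=\int_{B_{3r}^+}g\,\eta\,dy
\qquad\text{for all }\eta\in C_c^\infty(B_{3r}). \tag{7}
$$

Here $g=-(f\circ X)\,\partial_n\psi$ is bounded, and the vector field $a$ is defined by

$$
a(x,p)\cdot\xi=\big(V(x)-A(x)P(p)\big)\cdot T(p)\xi\qquad\text{for all }\xi\in\mathbb R^n .
$$

On $(\overline D\cap B_1)\times K$, the field $a$ is uniformly Lipschitz in $x$ and smooth in $p$, and $D_pa$ is bounded.

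*Step 3: ellipticity.* The definitions of $T$ and $P$ give

$$
T(p+s\xi)\,\xi=T(p)\,\xi,\qquad \frac{d}{ds}\Big|_{s=0}P(p+s\xi)=-\frac{T(p)\xi}{p_n^2}.
$$

Hence $V$ drops out when we differentiate $a(x,p+s\xi)\cdot\xi$ at $s=0$:

$$
D_pa(x,p)\,\xi\cdot\xi=\frac{A(x)T(p)\xi\cdot T(p)\xi}{p_n^2}\ \ge\ \lambda|\xi|^2\qquad\text{for }p\in K. \tag{8}
$$

The inequality holds with a fixed $\lambda>0$, because $A$ is elliptic, $\det T(p)=p_n^{n-1}\ne0$, and $K$ is compact.

*Step 4: difference quotients.* Fix $e\in\{e_1,\dots,e_{n-1}\}$ and $0<h<r$. On $B_{2r}^+$ put

$$
\psi^h=\psi(\cdot+he),\qquad X^h=X(\cdot+he),\qquad v=\frac{\psi^h-\psi}{h}.
$$

The function $v$ is Lipschitz for each $h$, and $|v|\le C$ independently of $h$. For $\eta\in C_c^\infty(B_{2r})$, test (7) with

$$
\frac{\eta(y-he)-\eta(y)}h=-\int_0^1e\cdot\nabla\eta(y-she)\,ds .
$$

Use the first expression on the left of (7) and the second on the right. Translations along $e$ preserve the upper half-space, so the result is

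$$
\int_{B_{2r}^+}(M\nabla v+G)\cdot\nabla\eta\,dy=0\qquad\text{for all }\eta\in C_c^\infty(B_{2r}), \tag{9}
$$

where

$$
\begin{aligned}
M&=\int_0^1D_pa\big(X,(1-s)\nabla\psi+s\nabla\psi^h\big)\,ds,\\
G&=\frac{a(X^h,\nabla\psi^h)-a(X,\nabla\psi^h)}h+e\int_0^1g(\cdot+she)\,ds .
\end{aligned}
$$

By (8) and the convexity of $K$, the matrix $M$ is elliptic with bounds independent of $h$. Since $a$ is Lipschitz in $x$ and $|X^h-X|\le Ch$, the field $G$ is bounded independently of $h$.

*Step 5: reflection and conclusion.* Let $R=\operatorname{diag}(1,\dots,1,-1)$. For $y\in B_{2r}$ with $y_n<0$, set

$$
v(y)=v(Ry),\qquad M(y)=R\,M(Ry)\,R,\qquad G(y)=R\,G(Ry).
$$

The extended $v$ is Lipschitz, and all the bounds above are preserved. Applying (9) to $\eta+\eta\circ R$ shows that

$$\operatorname{div}(M\nabla v+G)=0\quad\text{in }B_{2r}.$$

By (DG), $\|v\|_{C^\alpha(\overline{B_r})}\le C$, with $\alpha$ and $C$ independent of $h$. Restricting to $y_n=0$, we find that the quotients

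$$
\frac{\varphi(y'+he)-\varphi(y')}{h}
$$

are bounded in $C^\alpha(\{|y'|\le r\})$, uniformly in $h$. As $h\to0$ they converge a.e. to the weak derivative $\partial_e\varphi$, which therefore has a $C^\alpha$ representative. This holds for $e=e_1,\dots,e_{n-1}$, so $\varphi\in C^{1,\alpha}(\{|y'|<r\})$. ∎

This proves Theorem 2(b) and completes the proof of Theorem 1.
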